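\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ct}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{A plane cubic focus of order fourteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a complex plane cubic system whose first $13$ focal values are zero and whose $14$th is not. This is one step further than a count of parameters predicts. The proof can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e's center problem concerns the systems
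\begin{equation}\label{ePoincare}
\begin{aligned}
 \dot\xi &= \eta+q(\xi,\eta),\\
 \dot\eta &= -\xi-p(\xi,\eta),
\end{aligned}
\end{equation}
where $p$ and $q$ have neither constant nor linear terms. The attempt to build a first integral degree by degree leads to a formal series $F=\xi^2+\eta^2+\dots$ with
\[
 \dot F=\sum_{j\ge1}s_j\,(\xi^{2j+2}+\eta^{2j+2}).
\]
The obstructions $s_j$ are the {\sl focal values}. They depend polynomially on the coefficients of $p$ and $q$. The origin is a {\sl center} if all of them are zero. Otherwise it is a {\sl focus}, and its {\sl order} is the smallest $j$ with $s_j\ne0$. As in \cite{BK}, the coefficients are allowed to be complex.

Let $m(d)$ be the smallest number $m$ such that $s_1=\dots=s_m=0$ forces a center whenever $p$ and $q$ are polynomials of degree at most $d$. It is finite because polynomial rings are Noetherian, and it equals the largest order of a focus in degree $d$. The value $m(2)=3$ is classical. For cubic systems the bound $m(3)\ge11$ goes back to \.Zo\l\c adek \cite{Zoladek} and Christopher \cite{Christopher}, and v.~Bothmer and Kr\"oker \cite{BK} raised it to $m(3)\ge 12$ by a computer search over $\FF_{29}$. Real cubic systems with twelve small limit cycles were found by Yu and Tian \cite{YuTian}, see also Gin\'e, Gouveia and Torregrosa \cite{GGT}. Very recently Li, Tian and Yu \cite{LTY} used interval arithmetic to certify a real cubic focus of order $13$, so that $m(3)\ge13$.

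In this note we show that $m(3)\ge14$.

Thirteen is the value that a count of parameters suggests. A cubic system \eqref{ePoincare} has $14$ coefficients, and rotations and dilations preserve the order. This leaves $12$ essential parameters, enough to solve $12$ equations. For the same reason the Jacobian matrix of $s_1,\dots,s_{13}$ has rank at most $12$ at every common zero with a two-dimensional orbit. The arguments of \cite{BK} and \cite{LTY} rely on a Jacobian matrix of full rank, so they cannot simply be taken one step further.

We use instead a family in which three out of four focal values impose no condition. In the coordinates $x=\xi+i\eta$, $y=\xi-i\eta$ it is
\begin{equation}\label{eFamily}
\begin{aligned}
 \dot x &= x\,(1-y-3ay^2+cx^2),\\
 \dot y &= -y(1-4y)(1-ay)+x^2(1-by).
\end{aligned}
\end{equation}
Multiplied by $-i$, this vector field has the form \eqref{ePoincare}, and its focal values are understood in this sense.

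Here is the reason for this choice. It serves only as motivation and is not used in the proof. Because of the symmetry $x\mapsto-x$ the order of a focus \eqref{eFamily} is an even number $2j$. In the quotient, with coordinates $X=x^2$ and $y$, the holonomy of the invariant line $X=0$ around the origin is then $X\mapsto X+\alpha X^{j+1}+\dots$ with $\alpha\neq 0$. For $a\ne0,4$ this line carries three more singular points, $y=\frac14,\frac1a,\infty$. They are linearizable nodes with eigenvalue ratios $\frac32,2,\frac12$, so their holonomies have orders $2,1,2$. The holonomy at the origin is therefore a product of two involutions, which forces $j$ to be odd. Thus only the orders $2,6,10,14,\dots$ can occur, and we have three parameters with which to exclude the first three.

Linearizable nodes on an invariant line were used by Christopher and Rousseau \cite{CR} to prove that certain saddles are integrable. Our construction is a variant of their monodromy argument. That a symmetry makes focal values vanish is familiar from systems with homogeneous nonlinearities, see for example \cite{QiuYang}.

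Order $2$ is excluded by the equation $14-6a-4b+3ab+2c(a-1)=0$, which we solve by setting
\begin{equation}\label{eParam}
 b=8-2\beta(a-1),\qquad c=-9+\beta(3a-4).
\end{equation}
For the remaining orders we transform \eqref{eFamily} into an Abel equation with trigonometric coefficients, in the spirit of Cherkas \cite{Cherkas}. This replaces $s_6,s_{10},s_{14}$ by three short expressions $T_3,T_5,T_7$. As in \cite{BK}, we then solve the equations over a finite field and lift the solution to characteristic zero. The point $(a,\beta)=(-1,0)$ over $\FF_7$ works, and the whole calculation is printed below.

Our example is complex. We do not know whether a real cubic focus of order $14$ exists, nor whether $m(3)=14$.

\section{The Proof}

We write $\ZZ_{(7)}$ for the ring of rational numbers with denominator prime to $7$, and $\ZZ_7$ for the $7$-adic integers.

\begin{thm}[Hensel]\label{tHensel}
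Let $f_1,f_2\in\ZZ_{(7)}[a,\beta]$, and let $P\in\FF_7^2$ be a common zero of $f_1$ and $f_2$ at which their Jacobian matrix is invertible. Then $P$ is the reduction of a common zero in $\ZZ_7^2$.
\end{thm}

\begin{proof}
See \cite[Chapter III, \S4]{Bourbaki}.
\end{proof}

The following consequence is a form of the lifting principle that \cite{BK} derives from a theorem of Schreyer \cite{Schreyer}.

\begin{cor}\label{cLift}
Suppose moreover that $f_3\in\ZZ_{(7)}[a,\beta]$ is nonzero at $P$. Then there is a point of $\CC^2$ with algebraic coordinates at which $f_1=f_2=0$ and $f_3\neq0$.
\end{cor}

\begin{proof}
At the zero given by Theorem \ref{tHensel}, both $f_3$ and the Jacobian determinant are units of $\ZZ_7$. In particular this zero is an isolated solution of a system of equations over $\QQ$. Its coordinates therefore generate a number field, which we embed in $\CC$.
\end{proof}

\begin{notation}
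Let $t$ be a variable. For a Laurent series $f\in\CC((t))$ we put $f'=t\,df/dt$ and denote the constant term by $\ct f$. Then $\ct{f'}=0$, and hence $\ct{f'g}=-\ct{fg'}$. A Laurent polynomial is {\sl even} if it is invariant under $t\mapsto t^{-1}$, and {\sl odd} if it changes sign. Every odd Laurent polynomial has an even primitive. An even one has an odd primitive if its constant term is zero. We set
\[
 z=t+t^{-1},\qquad w=t-t^{-1},
\]
so that $z'=w$, $w'=z$ and $w^2=z^2-4$.
\end{notation}

\begin{notation}\label{nPolys}
From now on $b$ and $c$ are given by \eqref{eParam}. Put
\[
 A=-12+\beta(5a-6),\qquad B=6a-16-\beta(3a^2-10a+6),
\]
and consider the following polynomials in $z$:
\begin{align*}
 \kappa&=(z+2-a)(z+2-b), & \sigma&=\kappa+\nu,\\
 \mu&=2z^3+2Az^2+2Bz-4A, & \rho&=\kappa\mu,\\
 \nu&=\tfrac23z^2+Az+2B+\tfrac{16}3, & R&=\textstyle\int_0^z\rho\,dz.
\end{align*}
Their coefficients lie in $\ZZ_{(7)}[a,\beta]$, since $\rho$ has degree $5$. Expanding the right hand side shows that
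\begin{equation}\label{eMu}
 \mu=2(z^2+3z+2-3a)(z+2-b)+2c(z-2)(z+2-a).
\end{equation}
Finally let
\[
 K=w\kappa,\qquad N=w\nu,\qquad S=K+N=w\sigma .
\]
As Laurent polynomials in $t$, these three are odd, while $R$ is even. We have
\[
 N'=z\nu+(z^2-4)\frac{d\nu}{dz}=\mu,\qquad R'=w\rho=K\mu .
\]
\end{notation}

The substitution
\[
 y=\frac1{z+2}=\frac{t}{(1+t)^2}
\]
identifies $\CC[[x,y]]$ with $\CC[[x,t]]$ and embeds it in the field $L=\CC((t))((x))$. The vector field \eqref{eFamily} extends to a derivation $f\mapsto\dot f$ of $L$, with $\dot y=-y^2w\,\dot t/t$. We rescale it to
\[
 \delta f=\frac{t}{\dot t}\,\dot f=-\frac{y^2w}{\dot y}\,\dot f .
\]
The factor $t/\dot t$ is a unit of $\CC((t))[[x]]$, and its value at $x=0$ is $-1+O(t)$. The derivation $\delta$ does not lower the order in $x$, and $\delta f=f'$ for $f\in\CC((t))$.

\begin{lem}\label{lAbel}
Let
\[
 v=\frac{w(1-4y)(1-ay)^2}{x^2y}\qquad\text{and}\qquad r=v+N.
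\]
Then $(r-S)\,\delta r=-R'$.
\end{lem}

\begin{proof}
Abbreviate $D=y(1-4y)(1-ay)$, $G=1-y-3ay^2$ and $H=1-by$, so that
\[
 \dot x=x(G+cx^2),\qquad \dot y=-D+x^2H .
\]
From $z+2=1/y$ and \eqref{eMu} we get
\[
 w^2=\frac{1-4y}{y^2},\qquad K=\frac{w(1-ay)H}{y^2},\qquad \mu=\frac{2(GH+cD)}{y^3}.
\]
With $U=w(1-ay)/(x^2y^2)$ this gives
\[
 v=UD,\qquad v-K=-U\dot y,\qquad Ux^2y^5w=D.
\]
Now take the logarithmic derivative of $v^2=(1-4y)^3(1-ay)^4/(xy)^4$. Since
\[
 \frac2y+\frac6{1-4y}+\frac{2a}{1-ay}=\frac{2G}{D},
\]
we obtain
\[
 \frac{\dot v}{v}=-2(G+cx^2)-\frac{2G}{D}(-D+x^2H)=-\frac{x^2y^3\mu}{D}.
\]
Thus $\dot v=-Ux^2y^3\mu$ and
\[
 \delta v=\frac{Ux^2y^5w\mu}{\dot y}=\frac{D\mu}{\dot y}=-\frac{v\mu}{v-K}.
\]
Adding $\delta N=\mu$ yields $\delta r=-K\mu/(v-K)=-R'/(r-S)$.
\end{proof}

\begin{notation}
The Laurent polynomial $SR'$ is even of degree $9$, and $S^2R'$ is odd. Let $u_j$ and $\tilde u_j$ be the coefficients of $t^j$ in $SR'$ and $S^2R'$ respectively. We define three elements of $\QQ[a,\beta]$ by
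\begin{align*}
 T_3&=\ct{SR'},\\
 T_5&=\ct{(S^2+R)SR'},\\
 T_7&=\ct{(S^4+3RS^2+\tfrac32R^2)SR'}-2\sum_{j=1}^9\frac{u_j\tilde u_j}{j}.
\end{align*}
\end{notation}

\begin{prop}\label{pOrder}
If $T_3=T_5=0$ and $T_7\ne0$ at $(a,\beta)\in\CC^2$, then the origin is a focus of order $14$ of the system \eqref{eFamily}.
\end{prop}

\begin{proof}
We construct an approximate first integral from Lemma \ref{lAbel} and compare it with Poincar\'e's series.

\smallskip\noindent{\sl Step 1.}
There are odd Laurent polynomials $\varphi_1,\varphi_3$ and even ones $\varphi_2,\varphi_4$ with
\begin{align*}
 \varphi_1'&=SR', & \varphi_3'&=S\varphi_2'-R'\varphi_1,\\
 \varphi_2'&=S\varphi_1', & \varphi_4'&=S\varphi_3'-2R'\varphi_2 .
\end{align*}
Indeed, the expressions for $\varphi_2'$ and $\varphi_4'$ are odd. Those for $\varphi_1'$ and $\varphi_3'$ are even, with constant terms $T_3=0$ and $\ct{S^3R'}+\ct{R\varphi_1'}=T_5=0$. Put
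\[
 \psi=S\varphi_4'-3R'\varphi_3 .
\]
Integrating by parts and using $\varphi_2'=S^2R'$, we find
\begin{align*}
 \ct\psi&=\ct{S^2\varphi_3'}-2\ct{\varphi_1'\varphi_2}+3\ct{R\varphi_3'}\\
 &=\ct{(S^2+3R)(S^3R'-R'\varphi_1)}+2\ct{\varphi_1S^2R'}\\
 &=\ct{(S^4+3RS^2)SR'}+\tfrac32\ct{R^2\varphi_1'}+\ct{\varphi_1S^2R'} .
\end{align*}
Since $\varphi_1=\sum_{j=1}^9\frac{u_j}{j}(t^j-t^{-j})$ and $S^2R'=\sum_{j\ge1}\tilde u_j(t^j-t^{-j})$, this says that $\ct\psi=T_7$.

Now let
\[
 \Phi=\frac{r^2}2+R+\sum_{k=1}^4\varphi_kr^{-k}\in L .
\]
By Lemma \ref{lAbel} and the choice of the $\varphi_k$,
\begin{align*}
 (r-S)\,\delta\Phi&=-rR'+(r-S)\Bigl(R'+\sum_{k=1}^4\varphi_k'r^{-k}\Bigr)+R'\sum_{k=1}^4k\varphi_kr^{-k-1}\\
 &=-\psi r^{-4}+4R'\varphi_4r^{-5}.
\end{align*}
As $r$ has order $-2$ in $x$, it follows that
\begin{equation}\label{ePhi}
 \Phi=\tfrac12r^2+O(1),\qquad \delta\Phi=-\psi r^{-5}+O(x^{12}).
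\end{equation}

\smallskip\noindent{\sl Step 2.}
Let $n$ be the order of the origin, with $n=\infty$ for a center. We claim that there is a series $F=xy+\dots\in\CC[[x,y]]$ with
\[
 \dot F=\sum_{j\ge n}\gamma_j(xy)^{j+1},\qquad\gamma_n\neq0,
\]
where for $n=\infty$ this means $\dot F=0$. For $n=\infty$ we take Poincar\'e's series itself. For finite $n$ its derivative begins with a nonzero multiple of $\xi^{2n+2}+\eta^{2n+2}$, a form in which $(xy)^{n+1}$ has the coefficient $2^{-2n-1}\binom{2n+2}{n+1}\ne0$. The linear part of \eqref{eFamily} multiplies $x^ky^l$ by $k-l$. By adding terms of degree at least $2n+2$ to $F$ we can therefore remove, degree by degree, all monomials with $k\ne l$ from $\dot F$. This proves the claim.

Setting $x=0$ in $\dot F$ shows that $F(0,y)$ is constant, hence zero. So $F=x\,(y+O(y^2))+O(x^2)$. Consequently $L=\CC((t))((F))$, and for finite $n$
\[
 \delta F=\gamma(t)F^{n+1}+O(F^{n+2})\quad\text{with}\quad\gamma\in\CC[[t]],\quad\ct\gamma=-\gamma_n .
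\]

\smallskip\noindent{\sl Step 3.}
Write $\Phi=\sum_{k\ge-4}e_kF^k$ with $e_k\in\CC((t))$ and $e_{-4}\neq0$. Then
\begin{equation}\label{eFirst}
 \delta\Phi=\sum_{k\ge-4}e_k'F^k-4e_{-4}\gamma F^{n-4}+O(F^{n-3}),
\end{equation}
where only the sum is present if $n=\infty$. Since $n\ge1$, comparison with \eqref{ePhi} gives $e_{-4}'=0$, so $e_{-4}\in\CC^*$. We have $r=\varepsilon F^{-2}+O(F^{-1})$ with $\varepsilon^2=2e_{-4}$, so $\varepsilon\in\CC^*$ as well. Hence \eqref{ePhi} becomes
\begin{equation}\label{eSecond}
 \delta\Phi=-\varepsilon^{-5}\psi F^{10}+O(F^{11}).
\end{equation}
Expand $\delta\Phi$ in powers of $F$ and replace each coefficient by its constant term in $t$. By \eqref{eSecond} the resulting series begins with $-\varepsilon^{-5}T_7F^{10}\neq0$. By \eqref{eFirst} it is zero if $n=\infty$, and otherwise begins with $4e_{-4}\gamma_nF^{n-4}\ne0$. Therefore $n=14$.
\end{proof}

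\begin{prop}\label{pSeven}
The polynomials $T_3$, $T_5$ and $7T_7$ lie in $\ZZ_{(7)}[a,\beta]$. At the point $P=(-1,0)\in\FF_7^2$ we have $T_3=T_5=0$ and $7T_7\ne0$, and the Jacobian matrix of $T_3,T_5$ is invertible.
\end{prop}

\begin{proof}
The only denominator divisible by $7$ is that of the summand $j=7$ in $T_7$. This proves the first assertion, and also
\begin{equation}\label{ePole}
 7T_7\equiv-2u_7\tilde u_7 \pmod 7 .
\end{equation}

For a polynomial $f$ in $z$ put $E(f)=-\frac12\ct{w^2f}$. Then $E$ is zero on odd powers of $z$, and $E(z^{2j})=2\binom{2j}{j}-\frac12\binom{2j+2}{j+1}$. So on $1,z^2,z^4,z^6,z^8,z^{10}$ it takes the values $1,1,2,5,14,42$. With
\[
 g=\sigma\rho,\qquad h=(z^2-4)\sigma^2+R
\]
we have $SR'=w^2g$ and $S^2+R=h$. Hence
\[
 T_3=-2E(g),\qquad T_5=-2E(gh).
\]

From here on we calculate in $\FF_7$. We write a polynomial in $z$ as the list of its coefficients, ending with the constant term. For example $(1,4,3)$ is $z^2+4z+3$. Notation \ref{nPolys} and the product rule give the following values and partial derivatives at $P$.
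\[
\begin{array}{c|r|r|r}
 & \text{value} & \partial_a & \partial_\beta\\ \hline
 b & 1 & 0 & 4\\
 A & 2 & 0 & 3\\
 B & 6 & 6 & 2\\
 \kappa & (1,4,3) & (6,6) & (3,2)\\
 \mu & (2,4,5,6) & (5,0) & (6,4,2)\\
 \nu & (3,2,1) & (5) & (3,4)\\
 \sigma & (4,6,4) & (6,4) & (6,6)\\
 \rho & (2,5,6,3,4,4) & (5,6,4,4,1) & (5,2,3,6,4)\\
 R & (5,1,5,1,2,4,0) & (1,5,6,2,1,0) & (1,4,1,3,4,0)\\
 w^2\sigma^2 & (2,6,4,3,3,4,6) & (6,6,2,1,1,5) & (6,1,5,2,3,4)\\
 g & (1,4,6,5,2,3,5,2) & (4,1,2,1,3,6,6) & (4,3,5,6,1,5,5)\\
 h & (2,4,5,1,6) & (4,1,3,2,5) & (5,6,5,0,4)
\end{array}
\]
From the row of $g$ we obtain
\[
\begin{array}{c|ccccc}
 f & E(z^4f) & E(z^3f) & E(z^2f) & E(zf) & E(f)\\ \hline
 g & 5&6&5&4&0\\
 \partial_ag & 6&3&1&6&5\\
 \partial_\beta g & 1&5&4&4&1
\end{array}
\]
The last column shows that $E(g)=0$ and that $E(g)$ has gradient $(5,1)$. Scalar products of these rows with the lists in the row of $h$ give
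\begin{align*}
 E(gh)&=10+24+25+4+0=0,\\
 \partial_aE(gh)&=E(h\,\partial_ag)+E(g\,\partial_ah)=65+49=2,\\
 \partial_\beta E(gh)&=E(h\,\partial_\beta g)+E(g\,\partial_\beta h)=52+86=5.
\end{align*}
So $T_3=T_5=0$ at $P$, and the Jacobian matrix is invertible because
\[
 \det\begin{pmatrix}5&1\\2&5\end{pmatrix}=2 .
\]

It remains to evaluate \eqref{ePole}. For $k\le7$ the monomial $t^7$ occurs in $w^2z^k$ only if $k=5,7$, with coefficients $1,5$. Since $SR'=w^2g$, we get
\[
 u_7=6+5\cdot1=4 .
\]
Next, $S^2R'=w^3\sigma g$ and $\sigma g=(4,1,3,2,6,2,4,1,4,1)$. For $k\le9$ the monomial $t^7$ occurs in $w^3z^k$ only if $k=4,6,8$, with coefficients $1,3,7$. Hence
\[
 \tilde u_7=2+3\cdot2+7\cdot1=1 .
\]
By \eqref{ePole} the polynomial $7T_7$ takes the value $-2\cdot4\cdot1=6\ne0$ at $P$.
\end{proof}

\begin{thm}
There are algebraic numbers $a,b,c$ for which the cubic system \eqref{eFamily} satisfies
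\[
 s_1=\dots=s_{13}=0\qquad\text{and}\qquad s_{14}\ne0 .
\]
In particular $s_{14}$ is not in the radical of the ideal $(s_1,\dots,s_{13})$, and
\[
 m(3)\ge14 .
\]
\end{thm}

\begin{proof}
By Proposition \ref{pSeven} we may apply Corollary \ref{cLift} to $T_3$, $T_5$ and $7T_7$. We obtain algebraic numbers $a,\beta$ with $T_3=T_5=0$ and $T_7\neq0$. Define $b$ and $c$ by \eqref{eParam} and apply Proposition \ref{pOrder}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK}
H.-Chr.~Graf v.~Bothmer and J.~Kr\"oker, \emph{Focal values of plane cubic centers}, Qual. Theory Dyn. Syst. \textbf{9} (2010), 319--324. arXiv:0902.3415.

\bibitem{Bourbaki}
N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, Berlin, 1989.

\bibitem{Cherkas}
L.~A.~Cherkas, \emph{Number of limit cycles of an autonomous second-order system}, Differential Equations \textbf{12} (1976), 666--668.

\bibitem{Christopher}
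C.~Christopher, \emph{Estimating limit cycle bifurcations from centers}, in: Differential equations with symbolic computation, Birkh\"auser, Basel, 2005, 23--35.

\bibitem{CR}
C.~Christopher and C.~Rousseau, \emph{Normalizable, integrable and linearizable saddle points in the Lotka--Volterra system}, Qual. Theory Dyn. Syst. \textbf{5} (2004), 11--61.

\bibitem{GGT}
J.~Gin\'e, L.~F.~S.~Gouveia and J.~Torregrosa, \emph{Lower bounds for the local cyclicity for families of centers}, J. Differential Equations \textbf{275} (2021), 309--331.

\bibitem{LTY}
F.~Li, Y.~Tian and P.~Yu, \emph{Thirteen limit cycles around a single singular point in a planar cubic polynomial system}, preprint (2026), arXiv:2612.20120.

\bibitem{QiuYang}
Y.~Qiu and J.~Yang, \emph{On the focus order of planar polynomial differential equations}, J. Differential Equations \textbf{246} (2009), 3361--3379.

\bibitem{Schreyer}
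F.-O.~Schreyer, \emph{Small fields in constructive algebraic geometry}, in: Moduli of vector bundles, Lecture Notes in Pure and Appl. Math. \textbf{179}, Dekker, New York, 1996, 221--228.

\bibitem{YuTian}
P.~Yu and Y.~Tian, \emph{Twelve limit cycles around a singular point in a planar cubic-degree polynomial system}, Commun. Nonlinear Sci. Numer. Simul. \textbf{19} (2014), 2690--2705.

\bibitem{Zoladek}
H.~\.Zo\l\c adek, \emph{Eleven small limit cycles in a cubic vector field}, Nonlinearity \textbf{8} (1995), 843--860.

\end{thebibliography}

\end{document}
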